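\documentclass[aps,prd,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\def\lc{\Lambda_c(2940)^+}
\def\hj{\hat\jmath}
\def\hn{\hat n}

\begin{document}

\title{All-order bounds on the strong two-body decays of the $\Lambda_c(2940)^+$ as an $ND^\ast$ molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\lc$ with $J^P=\frac32^-$ is treated as the lowest level of a coupled-channel
$ND^{(\ast)}$ system with forces of finite range. For forces with the signs of meson
exchange, we prove that the pion triangle amplitude is a lower bound on the full $ND$
decay amplitude, at any coupling strength. We then minimize the triangle over all wave
functions that such forces can produce. If the tensor force is at least that of the pion
between 0.75 and 1.8 fm, the $K$-matrix width obeys $\Gamma(ND)\ge 3.7\,X$ MeV, where $X$
is the compositeness. The ratio of the $pD^0$ and $\Sigma_c\pi$ widths obeys a second
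bound, which does not involve $X$.
\end{abstract}

\maketitle

\section{Introduction}

The $\lc$ was found by {\it BABAR} in the $pD^0$ spectrum~\cite{BaBar} and then seen by
Belle in $\Sigma_c\pi$~\cite{Belle07}. Its mass is $2939.6^{+1.3}_{-1.5}$ MeV, just below
the $ND^\ast$ threshold, and its width is $20^{+6}_{-5}$ MeV~\cite{PDG}. LHCb prefers
$J^P=\frac32^-$ without excluding other assignments~\cite{LHCb17}. Belle has
measured~\cite{Belle24}
\begin{equation}\label{Belle}
{\cal R}=\frac{\Gamma(pD^0)}{\Gamma(\Sigma_c^{++}\pi^-)+\Gamma(\Sigma_c^0\pi^+)}
=3.59\pm0.21\pm0.56\,.
\end{equation}

An $ND^\ast$ structure was suggested in Ref.~\cite{He06}. Dong, Faessler, Gutsche and
Lyubovitskij~\cite{Dong} computed the two-body widths for $J^P=\frac12^\pm$ from a Gaussian
vertex function and SU(4) contact couplings. They favored $\frac12^+$, with
$\Gamma(pD^0)=0.11$--$0.29$ MeV and ${\cal R}\approx0.1$, and noted that the widths are
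sensitive to the size of the vertex. The $\frac32^-$ molecule was later studied with boson
exchange~\cite{He10,Yamaguchi} and in chiral effective theory~\cite{Wang}. For this
assignment a constituent quark model gives $\Gamma(ND)\approx20$ MeV and
${\cal R}\approx200$~\cite{Ortega}. The triangle calculation of Yue, Guo and
Chen~\cite{Yue} gives $\Sigma_c^\ast\pi:\Sigma_c\pi:ND\approx7:1:1$, which corresponds to
$\Gamma(ND)\approx2.2$ MeV and ${\cal R}\approx0.75$. The predictions thus differ by orders
of magnitude, and each belongs to one chosen wave function or potential. They do not tell
us what the molecular hypothesis itself requires.

Here we derive inequalities for $\Gamma(ND)$ and ${\cal R}$ that hold for a whole class of
interactions. They need no vertex function and no SU(4) relation, and they include
rescattering to all orders. We know of no earlier lower bound of this kind on the width of
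a hadronic molecule.

Several ingredients are known. The $ND^{(\ast)}$ potential matrices are those of heavy-quark
symmetry~\cite{Yamaguchi}. The meson tensor forces are known to add coherently in the
isoscalar $N\bar N$ system~\cite{Dover}. The pion tail has been used to compute and to bound
the $D/S$ ratio of the deuteron~\cite{Deuteron}, and attraction alone has been used to
constrain the effective range of a molecule~\cite{Esposito}. We also use the
Perron--Frobenius argument~\cite{RS} and the level expansion of $R$-matrix
theory~\cite{Lane}. The new steps are a channel basis in which all tensor and spin--spin
couplings have one sign, the use of positivity above the decay threshold, and the
minimization over wave functions.

Section II states the assumptions and derives the bounds. Section III evaluates them, and
Sec.~IV discusses their scope. The supporting derivations are in three appendices.

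\section{Approach}

We take $I=0$, $J^P=\frac32^-$ and isospin-averaged masses. The $ND^{(\ast)}$ system has four
channels: the $ND^\ast$ $S$ wave (label $S$), the open $ND$ $D$ wave (label $d$), and two
closed $ND^\ast$ $D$ waves (labels 1 and 2). Finitely many further channels, such as
$\Sigma_c^{(\ast)}\pi$, may be added. With thresholds $E_i$ and reduced masses $\mu_i$, the
radial equations are
\begin{equation}\label{radial}
\left[-\frac{1}{2\mu_i}\frac{d^2}{dr^2}+\frac{\ell_i(\ell_i+1)}{2\mu_ir^2}+E_i-E\right]\psi_i
=\sum_jW_{ij}(r)\,\psi_j\equiv\rho_i\,.
\end{equation}
The matrix $W$ is minus the potential. It is real, symmetric and bounded, and it connects
all channels, directly or through others. We write $u=\psi_S$, $\mu=\mu_d$ and
$\mu_\ast=\mu_S$.

The static interaction allowed by heavy-quark spin symmetry is
$V_0+V_\sigma\,\vec\sigma_N\cdot\vec\sigma_{\bar q}+V_T\,S_{12}$, where $\bar q$ is the light
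antiquark. In the basis constructed in Appendix A it gives
\begin{align}\label{W}
W_{Sd}&=\sqrt3\,V_T\,, & W_{S1}&=\tfrac{3}{\sqrt5}V_T\,, & W_{S2}&=\tfrac{4}{\sqrt5}V_T\,,\nonumber\\
W_{d1}&=\sqrt{\tfrac35}\,(2V_T+V_\sigma)\,, & W_{d2}&=\sqrt{\tfrac35}\,(V_T-2V_\sigma)\,,
& W_{12}&=\tfrac35\,(V_T-2V_\sigma)\,,
\end{align}
together with $W_{SS}=-V_0-V_\sigma$ and $W_{dd}=-V_0$. All six off-diagonal elements are
nonnegative when
\begin{equation}\label{window}
-2V_T\le V_\sigma\le \tfrac12V_T\,.
\end{equation}
Appendix A shows that the Yukawa potentials of $\pi$, $\eta$, $\rho$ and $\omega$ exchange
all add positively to $V_T$, and that their sum lies in this window. The pion contributes
\begin{equation}\label{pion}
v_\pi(r)=\frac{3g\,g_A}{16\pi F_\pi^2}\left(1+m_\pi r+\frac{m_\pi^2r^2}{3}\right)\frac{e^{-m_\pi r}}{r^3}
\end{equation}
to $V_T$, where $g$ is fixed by the decay $D^\ast\to D\pi$.

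In an open channel with momentum $k_i$, let $\hj_\ell(x)\to\sin(x-\ell\pi/2)$ and
$\hn_\ell(x)\to\cos(x-\ell\pi/2)$ be the regular and irregular free waves. We call $E$ a
{\it level} if Eq.~(\ref{radial}) has a nonzero regular solution which, outside the forces,
decays in the closed channels and is a multiple of $\hn_{\ell_i}(k_ir)$ in the open ones.
Levels are the bound states and the poles of the $K$ matrix. We identify the $\lc$ with a
simple pole at $E=M$ and define its partial widths by
\begin{equation}\label{K}
K_{ij}(E)\simeq\frac{g_ig_j}{M-E}\,,\qquad \Gamma_i=2g_i^2\,.
\end{equation}
For one open channel this is $\Gamma=2/(d\delta/dE)$ at $\delta=\pi/2$.

The bounds rest on four assumptions.
\begin{itemize}
\item[(a)] {\it Signs.} $W_{ij}\ge0$ for $i\ne j$, and $W_{SS},W_{dd}\ge0$. The other
diagonal elements are arbitrary.
\item[(b)] {\it Range.} Row $i$ of $W$ vanishes beyond a radius $a_i\le a$, with
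$a_S=a_d=a$. In each channel open at $M$, $k_ia_i$ lies below the first zero of
$\hn_{\ell_i}$. This zero is $\pi/2$ for $\ell=0$ and $3.96$ for $\ell=2$.
\item[(c)] {\it Ground state.} There is no level below $M$.
\item[(d)] {\it Pion tail.} $W_{Sd}\ge\sqrt3\,f(r)\,v_\pi(r)$ for $r<a$, with a given profile
$f\ge0$. Our main choice is $f=\theta(r-R)$.
\end{itemize}
No upper limit is placed on any coupling, and no radial shape is prescribed. In particular,
$W_{SS}$ may contain any attractive short-range term. A $\Sigma_c^{(\ast)}\pi$ channel that
couples only to the $S$ channel, through a function of fixed sign, satisfies (a) after a
choice of phase.

Appendix B establishes two exact properties of the solution at $E=M$. With the
normalization given there,
\begin{equation}\label{exact}
\psi_i(r)\ge0\quad(0\le r\le a_i)\,,\qquad
\Gamma_i=\frac{4\mu_i}{k_i}\left[\int_0^{a_i}dr\,\hj_{\ell_i}(k_ir)\,\rho_i(r)\right]^2 .
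\end{equation}
In the same normalization the $S$-wave compositeness is
\begin{equation}\label{X}
X=\int_0^\infty dr\,u^2=\frac{\partial M}{\partial E_S}\,.
\end{equation}
For a narrow state it is the $ND^\ast$ $S$-wave probability. The condition
$Z=0$~\cite{Weinberg}, as imposed in triangle calculations, corresponds to $X=1$.

To state the result, set $k=k_d$ and $\gamma=\sqrt{2\mu_\ast(E_S-M)}$, and define
\begin{align}\label{defs}
h(r)&=\sqrt3\,v_\pi(r)\,\hj_2(kr)\,, & z(r)&=e^{2\gamma r}-1\,,\nonumber\\
\chi_s(r)&=e^{-\gamma r}\min\{z(r),z(s)\}\,, & I(s)&=\int_0^adr\,f\,h\,\chi_s\,.
\end{align}
The function $\chi_s$ is the $S$-wave state bound by a thin shell of radius $s$. Direct
integration gives its squared norm, $n(s)^2=(e^{2\gamma s}-1-2\gamma s)/\gamma$. For every
interaction satisfying (a)--(d),
\begin{equation}\label{main}
\boxed{\;\Gamma(ND)\ \ge\ X\,\Gamma_{\rm min}\,,\qquad
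\Gamma_{\rm min}=\inf_{0<s\le a}\Gamma_\triangle(s)\,,\qquad
\Gamma_\triangle(s)=\frac{4\mu}{k}\,\frac{I(s)^2}{n(s)^2}\;}
\end{equation}

The proof has two steps. First, by (a) and Eq.~(\ref{exact}), every term of
$\rho_d=\sum_jW_{dj}\psi_j$ is nonnegative. Also $\hj_2(kr)>0$ for $0<r\le a$, because the
first zero of $\hj_2$ is $5.76$. Keeping only the term $j=S$ and using (d), we get
\begin{equation}\label{step1}
\int_0^adr\,\hj_2(kr)\,\rho_d\ \ge\ \int_0^adr\,f\,h\,u\,.
\end{equation}
The right side is the pion triangle amplitude, evaluated with the exact $S$-wave function.
Heavier exchanges, $D$-wave admixtures and the final-state interaction can only add to it.

Second, $\rho_S\ge0$ for the same reason. Inverting the $S$ row of Eq.~(\ref{radial}) with
the Green function $\sinh(\gamma r_<)e^{-\gamma r_>}/\gamma$ gives
\begin{equation}\label{cone}
u(r)=\int_0^ads\,\nu(s)\,\chi_s(r)\,,\qquad
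\nu(s)=\frac{\mu_\ast}{\gamma}\,e^{-\gamma s}\rho_S(s)\ge0\,.
\end{equation}
The triangle inequality for the $L^2$ norm gives $\sqrt X\le\int\nu n\,ds$. With
$F=\inf_s I(s)/n(s)$ it follows that
\begin{equation}\label{step2}
\int_0^adr\,f\,h\,u=\int_0^ads\,\nu I\ \ge\ F\int_0^ads\,\nu n\ \ge\ F\sqrt X\,.
\end{equation}
Equations (\ref{exact}), (\ref{step1}) and (\ref{step2}) prove Eq.~(\ref{main}).

At lowest order in the channel couplings the constant cannot be improved. It is approached
when equality holds in (d) and the binding force is a thin shell at the minimizing radius.

The ratio ${\cal R}$ can be bounded as well. Suppose the $\Sigma_c\pi$ $D$ wave is fed only
from the $S$ channel, so that $\rho_\Sigma=W_{\Sigma S}u$. Let $W_{\Sigma S}\le V_\Sigma$
vanish beyond a radius $R_\Sigma\le R$, and take $f=\theta(r-R)$. By Eq.~(\ref{cone}),
$u(r)e^{\gamma r}$ is nondecreasing. Call its value at $R$ $u_R$. The $ND$ integral in
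Eq.~(\ref{exact}) is then at least $u_RA$, and the $\Sigma_c\pi$ integral is at most
$u_RV_\Sigma J$, where
\begin{equation}\label{AJ}
A=\int_0^adr\,f\,h\,e^{-\gamma r}\,,\qquad
J=\int_0^{R_\Sigma}dr\,\hj_2(k_\Sigma r)\,e^{-\gamma r}\,.
\end{equation}
Isospin gives ${\cal R}=\frac34\,\Gamma(ND)/\Gamma(\Sigma_c\pi)$. The wave function drops
out, and
\begin{equation}\label{ratio}
{\cal R}\ \ge\ \left(\frac{V_\ast}{V_\Sigma}\right)^2,\qquad
V_\ast=\frac AJ\sqrt{\frac{3\mu k_\Sigma}{4\mu_\Sigma k}}\,.
\end{equation}

\section{Numerical results}

We use $m_N=938.92$ MeV, $m_D=1867.25$ MeV, $m_{D^\ast}=2008.56$ MeV, $m_\pi=138$ MeV and
$M=2939.6$ MeV. These give $\mu=624.8$ MeV, $\mu_\ast=639.8$ MeV, $k=2.07$ fm$^{-1}$ and
$\gamma=0.509$ fm$^{-1}$. With $g=0.57$, $g_A=1.27$ and $F_\pi=92.2$ MeV, the prefactor in
Eq.~(\ref{pion}) is $39.05$ MeV\,fm$^3$.

We set $a=1.8$ fm, so that $ka=3.73$ satisfies (b). The same radius is allowed for
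$\Sigma_c\pi$, while the $\Sigma_c^\ast\pi$ $S$ wave needs $a_i\le0.83$ fm. Our reference
inner radius is $R=0.75$ fm. This is about where the tensor regulator
$(1-e^{-2.1r^2/{\rm fm}^2})^2$ of the Argonne $NN$ potential~\cite{AV18} equals $1/2$. In
the $NN$ system the $\rho$ tensor force opposes that of the pion, whereas here it adds to it.

Table~\ref{t1} gives the results. The integrals follow by Simpson's rules from the values in
Table~\ref{t2}. Appendix C shows that the infimum in Eq.~(\ref{main}) lies at $s\to0$ or at
$s=a$. For the reference radius,
\begin{equation}\label{number}
\Gamma(ND)\ge3.7\,X\ {\rm MeV}\,,\qquad \Gamma(pD^0)\ge1.8\,X\ {\rm MeV}\,.
\end{equation}
The first coefficient is 4.6 MeV for $R=0.6$ fm and 2.6 MeV for $R=0.9$ fm. With the smooth
Argonne profile it is 3.2 MeV.

For $X=1$ the bound on $\Gamma(pD^0)$ is six times the largest value found in
Ref.~\cite{Dong} for its favored $\frac12^+$ assignment. The $\frac32^-$ value
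$\Gamma(ND)\approx2.2$ MeV of Ref.~\cite{Yue}, obtained with SU(4) couplings, is below the
bound for every $R\le0.9$ fm. With the measured pion couplings, a pure molecule satisfying
(a)--(c) can have so small a width only if its tensor force is suppressed beyond 0.9 fm.
The quark-model result~\cite{Ortega} and the measured total width are compatible with the
bound.

For the ratio we use the physical momentum $k_\Sigma=427$ MeV and the reduced energy
$\mu_\Sigma=381$ MeV. With $R_\Sigma=R=0.75$ fm we find $J=0.035$ fm and $V_\ast=0.39$ GeV.
Thus $pD^0$ exceeds the two charged-pion modes together for every transition potential
weaker than 0.39 GeV. A ratio ${\cal R}\approx0.1$ would need $V_\Sigma>1$ GeV, whereas the
measured value (\ref{Belle}) needs only $V_\Sigma\ge0.2$ GeV. For $R_\Sigma=0.6$ fm and the
same $R$, we find $J=0.016$ fm and $V_\ast=0.86$ GeV.

We finally examine three departures from the assumptions.

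{\it Outer repulsion.} The pion spin--spin force is weakly repulsive in the $S$ channel, by
less than 2 MeV beyond $b=1.35$ fm. Suppose that only $W_{SS}\ge-U$ holds for $b<r<a$. The
positivity in Eq.~(\ref{exact}) is unaffected. Adding $Uu$ to $\rho_S$ on this interval
gives a function $u'\ge u$ of the form (\ref{cone}). We apply Eq.~(\ref{step2}) to $u'$ and
the Schwarz inequality to the added term. This lowers $F$ by at most
\[
\frac{\mu_\ast U}{\gamma}\,I(a)\left(\int_b^ads\,e^{-2\gamma s}\right)^{1/2}
=0.0098\,I(a)\,\frac{U}{\rm MeV}\ {\rm fm}^{-1/2}.
\]
For $U=2$ MeV, each $\Gamma_{\rm min}$ in Table~\ref{t1} decreases by at most 12\%.

{\it The tail beyond $a$.} At first order, the omitted pion tail adds to the amplitude. Its
contribution is the integral of $j_2(y)/y$, with $y=kr$, against the positive decreasing
weight $r^2v_\pi e^{-\gamma r}$. The partial integrals of $j_2(y)/y$ equal
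$j_1(ka)/ka-j_1(y)/y$. They are positive, because $j_1(y)/y$ falls from $0.049$ until
$y=5.76$ and afterwards stays below $\sqrt{1+y^2}/y^3<0.031$. Integration by parts then
fixes the sign. We have not extended this statement to all orders.

{\it Isospin mixing.} Consider the state
$\cos\theta\,|pD^{\ast0}\rangle+\sin\theta\,|nD^{\ast+}\rangle$ of Ref.~\cite{Dong}, with a
common radial function. The pion triangle amplitudes for $pD^0$ and $nD^+$ carry the factors
$(\cos\theta+2\sin\theta)/3$ and $(2\cos\theta+\sin\theta)/3$. The summed triangle width is
therefore multiplied by $(5+4\sin2\theta)/9$. This factor is at least $5/9$ for
$0\le\theta\le90^\circ$, and at least $0.94$ for $30^\circ\le\theta\le60^\circ$.

\section{Conclusions}

For a $\frac32^-$ isoscalar $ND^\ast$ molecule, the meson-exchange couplings between
channels can all be given the same sign. The lowest level then has no node inside the
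forces, and the contributions to its $ND$ decay cannot cancel. This gives the bounds
(\ref{main}) and (\ref{ratio}), which hold to all orders and for any shape and depth of the
attractive binding force. A pure molecule must have an $ND$ width of at least a few MeV.
The $pD^0$ mode must dominate $\Sigma_c\pi$, as Belle observes, unless the $\Sigma_c\pi$
transition is very strong or of longer range.

These are theorems about Eq.~(\ref{radial}) under (a)--(d), not about QCD. Their numerical
strength depends on the radius down to which the pion tensor force is trusted. They concern
$K$-matrix widths, which can differ from Breit--Wigner parameters near a threshold.
Assumption (c) treats the $\Lambda_c(2625)$ as a compact state outside the hadronic space,
and (a) excludes a repulsive $S$-wave core and short-range couplings of the opposite sign.
We claim nothing for $J=\frac12$. There $ND$ shares the partial wave of the molecule, so a
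lower level is expected.

A $K$-matrix analysis of the $pD^0$ and $pD^{\ast0}$ spectra could test
Eq.~(\ref{number}). A violation would exclude the whole class of interactions at once.

\appendix

\section{Derivation of the coupling matrix}

The heavy-quark spin is a spectator. The light states that contribute to $\frac32^-$ are
$S={}^3S_1$, $e_1={}^3D_1$, $e_2={}^3D_2$ and $e_3={}^1D_2$. The operator
$\vec\sigma_N\cdot\vec\sigma_{\bar q}$ equals 1 on the triplets and $-3$ on $e_3$. With a
suitable phase of $S$, the nonzero tensor elements are
\[
\langle S|S_{12}|e_1\rangle=-\sqrt8\,,\qquad
\langle e_1|S_{12}|e_1\rangle=-2\,,\qquad
\langle e_2|S_{12}|e_2\rangle=2\,.
\]
Both operators have zero expectation value in the $ND$ state, since the $D$ meson is
spinless. This fixes the weights of $e_1,e_2,e_3$ in $d$ to be $\frac38,\frac38,\frac14$.
We choose the phases of the $e_i$ so that the overlaps are positive, and complete $d$ to an
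orthonormal basis:
\[
d=\sqrt{\tfrac38}\,(e_1+e_2)+\tfrac12e_3\,,\qquad
\xi=\frac{e_1-e_2}{\sqrt2}\,,\qquad
\zeta=\frac{e_1+e_2}{\sqrt8}-\frac{\sqrt3}{2}e_3\,.
\]
In the order $(S,d,\xi,\zeta)$,
\begin{equation}
W=-V_0+V_T\begin{pmatrix}0&\sqrt3&2&1\\ \sqrt3&0&\sqrt3&0\\ 2&\sqrt3&0&1\\ 1&0&1&0\end{pmatrix}
+V_\sigma\begin{pmatrix}-1&0&0&0\\ 0&0&0&-\sqrt3\\ 0&0&-1&0\\ 0&-\sqrt3&0&2\end{pmatrix}.
\end{equation}
For pion exchange the $d\zeta$ element is negative. However, $\xi$ and $\zeta$ are both
$ND^\ast$ $D$ waves, so they can be rotated without changing the left side of
Eq.~(\ref{radial}). The choice $|1\rangle=(2\xi-\zeta)/\sqrt5$ and
$|2\rangle=(\xi+2\zeta)/\sqrt5$ gives Eq.~(\ref{W}).

For an exchanged mass $m$, put $x=mr$, $T=(1+x+x^2/3)e^{-x}/r^3$ and $C=x^2e^{-x}/(3r^3)$.
We take the light quark to couple with the same signs as the nucleon, as in the quark model.
Between a quark and a nucleon, pseudoscalar exchange then gives $(V_T,V_\sigma)\propto(T,C)$,
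and magnetic vector exchange gives $(V_T,V_\sigma)\propto-(T,-2C)$. Isovector exchange
carries a further factor $-3$. Passing to the antiquark reverses the sign for $\pi$ and
$\omega$. Hence $\pi$ and $\eta$ give positive multiples of $(T,C)$, and $\rho$ and $\omega$
give positive multiples of $(T,-2C)$, as in Ref.~\cite{Dover}.

The vector terms obey Eq.~(\ref{window}) at every $r$, because $T\ge C\ge0$. The
pseudoscalar terms obey it where $r^3(T-2C)=(1+x-x^2/3)e^{-x}$ is nonnegative. For the pion
this function exceeds $0.49$ at $r\le1.8$ fm. For any mass it exceeds $-0.016$, so the more
weakly coupled $\eta$ cannot spoil the sum. Multiplication by a common nonnegative regulator
preserves Eq.~(\ref{window}). The central $\sigma$, $\rho$ and $\omega$ forces are all
attractive in this channel, which motivates the diagonal conditions in (a).

\section{Derivation of Eq.~(\ref{exact})}

For $E\le M$, let $L_i(E)$ be the logarithmic derivative at $a_i$ of the decaying free wave
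if channel $i$ is closed, and of $\hn_{\ell_i}(k_ir)$ if it is open. By (b) it is finite. It
is continuous at threshold, where both definitions give $-\ell_i/a_i$. On real functions
with $\psi_i(0)=0$, define
\begin{equation}
Q_E[\psi]=\sum_i\left\{\int_0^{a_i}dr\left[\frac{\psi_i'^2}{2\mu_i}
+\Big(\frac{\ell_i(\ell_i+1)}{2\mu_ir^2}+E_i-E\Big)\psi_i^2\right]
-\frac{L_i(E)}{2\mu_i}\psi_i(a_i)^2\right\}-\sum_{ij}\int dr\,\psi_iW_{ij}\psi_j\,.
\end{equation}
This form is bounded below and has a discrete spectrum. Its zero modes solve
Eq.~(\ref{radial}) with $\psi_i'=L_i\psi_i$ at $a_i$. It therefore has a zero mode exactly
when $E$ is a level.

The lowest eigenvalue $\epsilon(E)$ is continuous in $E$ and positive far below all
thresholds. By (c) it does not vanish for $E<M$, so $\epsilon(M)\ge0$. Since $M$ is a level,
$\epsilon(M)=0$, and the resonant solution $\psi$ minimizes $Q_M$.

The off-diagonal signs in (a) give $Q_M[\,|\psi|\,]\le Q_M[\psi]$. Hence the vector with
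components $|\psi_i|$ is also a minimizer, and it solves Eq.~(\ref{radial}). Each component
obeys $|\psi_i|''\le c_i(r)|\psi_i|$ with $c_i$ locally bounded. By the strong maximum
principle it is either positive on $(0,a_i)$ or identically zero. If it is zero, its own
equation forces every component coupled to it to be zero as well. Connectedness would then
give $\psi=0$.

So no $\psi_i$ changes sign. The equality $Q_M[\,|\psi|\,]=Q_M[\psi]$ requires coupled
components to have the same sign, which we take to be positive. Two such vectors cannot be
orthogonal, so the zero mode is unique. This proves the first part of Eq.~(\ref{exact}).

We normalize the zero mode by
\begin{equation}\label{norm}
-\partial_EQ_E[\psi]\Big|_{E=M}
=\sum_i\left[\int_0^{a_i}dr\,\psi_i^2+\frac{L_i'(M)}{2\mu_i}\psi_i(a_i)^2\right]=1\,.
\end{equation}
This is possible because $\epsilon'(M)<0$ at a simple pole. In a closed channel the boundary
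term equals $\int_{a_i}^\infty\psi_i^2\,dr$. First-order perturbation theory gives
$\epsilon(E)\simeq(M-E)/\|\psi\|^2$, where the norm is taken over the intervals $(0,a_i)$.
Varying $E_S$ instead of $E$ gives Eq.~(\ref{X}).

The standing wave $\psi^{(j)}$ equals $\sqrt{2\mu_i/k_i}\,(\delta_{ij}\hj+K_{ij}\hn)$ outside
the forces in open channel $i$. Define
\[
B_i[\phi]=\sqrt{\frac{k_i}{2\mu_i}}\,\frac{\phi_i(a_i)}{\hn_{\ell_i}(k_ia_i)}\,.
\]
Integration by parts and the Wronskian $\hj'\hn-\hj\hn'=1$ give
$Q_E[\phi,\psi^{(j)}]=B_j[\phi]$ for every $\phi$. We expand $\psi^{(j)}$ in the orthonormal
eigenfunctions $\phi_m$ of $Q_E$, with eigenvalues $\epsilon_m$, and apply $B_i$:
\[
K_{ij}=-\delta_{ij}\frac{\hj_{\ell_i}(k_ia_i)}{\hn_{\ell_i}(k_ia_i)}
+\sum_m\frac{B_i[\phi_m]B_j[\phi_m]}{\epsilon_m(E)}
\simeq\frac{B_i[\psi]B_j[\psi]}{M-E}\,.
\]
Thus $g_i=B_i[\psi]$. Multiplying Eq.~(\ref{radial}) by $\hj_{\ell_i}(k_ir)$ and integrating
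gives $\int\hj_{\ell_i}\rho_i\,dr=g_i\sqrt{k_i/2\mu_i}$. With $\Gamma_i=2g_i^2$, this is the
second part of Eq.~(\ref{exact}).

\section{Minimization over the shell radius}

Regard $I$ and $n$ as functions of $z=z(s)$. The function $I$ is concave, since it is a
positive superposition of the functions $\min\{z(r),z\}$. The norm
$n=\{[z-\ln(1+z)]/\gamma\}^{1/2}$ is concave because $z-\ln(1+z)\le z^2/2$. In particular
$z/n$ increases from its initial value $\sqrt{2\gamma}$.

Take $f=\theta(r-R)$. For $s\le R$ we have $I=Az$, so $I/n$ increases from
$\sqrt{2\gamma}A$. On each of the intervals $[R,b]$ and $[b,a]$, $I$ lies above its chord,
and $n$ lies below its tangent at the right end. In fm$^{1/2}$ these tangents are
$t_b=0.530+0.417z$ and $t_a=0.919+0.318z$. A ratio of two positive linear functions is
monotonic, so only the end points need to be checked. For $R=0.6$, $0.75$, $0.9$ and $1.05$ fm,
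in MeV\,fm$^{1/2}$,
\begin{align*}
I/t_b\ \ \text{at}\ s=R&:\quad 15.0,\ \ 13.8,\ \ 11.9,\ \ 9.6\,,\\
I/t_a\ \ \text{at}\ s=b&:\quad 15.7,\ \ 13.8,\ \ 11.7,\ \ 9.4\,,\\
\min\{\sqrt{2\gamma}A,\ I(a)/n(a)\}&:\quad 12.3,\ \ 10.9,\ \ 9.2,\ \ 6.7\,.
\end{align*}
The first two rows exceed the third, and $t_b\le t_a$ at $s=b$. The third row is therefore $F$.

For the Argonne profile, $\int_{0.6\,{\rm fm}}^afhe^{-\gamma r}dr=11.15$ MeV\,fm. This gives
$I/n\ge11.2$ for $s\le0.6$ fm, and $I/t_b\ge10.6$ at $s=0.6$ fm. At $s=b$ we have
$I/t_a=12.9$. Hence $F=I(a)/n(a)=10.3$ MeV\,fm$^{1/2}$.

\begin{table}[h]
\caption{Overlap integrals (MeV\,fm), triangle widths $\Gamma_\triangle(s)$ (MeV), and the
bound $\Gamma_{\rm min}$ (MeV, rounded down). Here $b=1.35$ fm, $a=1.8$ fm,
$n(b)=1.761$ fm$^{1/2}$, $n(a)=2.591$ fm$^{1/2}$ and $4\mu/k=0.03102$ (MeV\,fm)$^{-1}$.}
\label{t1}
\begin{tabular}{|c||c|c|c||c|c|c||c|}
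\hline
Profile & $A$ & $I(b)$ & $I(a)$ & $\Gamma_\triangle(0)$ & $\Gamma_\triangle(b)$
& $\Gamma_\triangle(a)$ & $\Gamma_{\rm min}$\\
\hline
$R=0.60$ fm & 15.74 & 29.21 & 31.88 & 7.83 & 8.54 & 4.70 & 4.6\\
$R=0.75$ fm & 12.18 & 25.70 & 28.36 & 4.69 & 6.61 & 3.72 & 3.7\\
$R=0.90$ fm & 9.16 & 21.73 & 24.40 & 2.65 & 4.72 & 2.75 & 2.6\\
$R=1.05$ fm & 6.65 & 17.47 & 20.14 & 1.40 & 3.05 & 1.87 & 1.3\\
Argonne & 12.33 & 23.99 & 26.64 & 4.80 & 5.76 & 3.28 & 3.2\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{The function $h(r)$ of Eq.~(\ref{defs}).}
\label{t2}
\begin{tabular}{|c||cccccccccccc|}
\hline
$r$ (fm) & 0.15 & 0.30 & 0.45 & 0.60 & 0.75 & 0.90 & 1.05 & 1.20 & 1.35 & 1.50 & 1.65 & 1.80\\
\hline
$h$ (MeV) & 39.65 & 38.63 & 36.97 & 34.76 & 32.10 & 29.09 & 25.85 & 22.51 & 19.17 & 15.94 & 12.91 & 10.13\\
\hline
\end{tabular}
\end{table}

\end{document}
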